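\documentclass[onecolumn]{IEEEtran}
\usepackage{cite,amssymb,amsthm,amsmath,algorithm,algorithmic}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hS}{\widehat{\mathcal{S}}}
\newcommand{\tH}{\mathrm{H}}
\newcommand{\MAR}{\textsf{MAR}}
\newcommand{\bo}{\beta^{\circ}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{One Measure of Coherence Suffices:\\ Optimal Model Selection for Every Signal on a Random Support}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bajwa, Calderbank, and Jafarpour proved that one-step thresholding identifies a random $k$-sparse model from noisy linear measurements if the design matrix has small worst-case coherence $\mu$ and small average coherence, and if the nonzero entries of the signal have comparable magnitudes. This paper shows that worst-case coherence alone is enough. For any design with $p$ unit-norm columns and any $k\le c\min\{\mu^{-2}/\log p,\,p\}$, a polynomial-time algorithm that is not told $k$ identifies a uniformly random model with high probability, simultaneously for all signals on that model whose entries clear the noise. There is no condition on average coherence, spectral norm, dynamic range, or phases. In complex Gaussian noise of variance $\sigma^2$, the required magnitude approaches $\sigma(\sqrt{\log p}+\sqrt{\log k})$ as $c\to0$ and $p\to\infty$. This threshold is sharp, including its constant, for every such design. The sparsity condition is optimal up to a constant for designs with $n$ rows and $\mu\asymp n^{-1/2}$ when $k$ is polynomially smaller than $p$. We also remove the random-phase assumption from the coherence-based guarantees for basis pursuit. Both results apply to Alltop Gabor frames up to sparsity of order $n/\log n$.
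\end{abstract}

\section{Introduction}
\subsection{Background}
Let $y=X\beta+\eta$, where $X\in\C^{n\times p}$ has unit-norm columns $\mathrm{x}_1,\dots,\mathrm{x}_p$, the vector $\beta$ has $k$ nonzero entries, and $\eta\sim\mathcal{CN}(0,\sigma^2I)$. Model selection is the task of finding the support $\cS$ of $\beta$ from $y$. The simplest verifiable measure of the quality of $X$ is its worst-case coherence
\[
\mu=\max_{i\ne j}|\ip{\mathrm{x}_i}{\mathrm{x}_j}|.
\]
Guarantees that use only $\mu$ and cover every support stop at $k\asymp\mu^{-1}$. For example, when $n$ is a square, the union of the standard and Fourier bases has $\mu=n^{-1/2}$ and contains $2\sqrt n$ dependent columns.

Bajwa, Calderbank, and Jafarpour \cite{BCJ} went past this barrier by drawing $\cS$ uniformly at random. Their analysis involves the average coherence $\nu=\frac1{p-1}\max_i|\sum_{j\ne i}\ip{\mathrm{x}_i}{\mathrm{x}_j}|$, the smallest nonzero magnitude $\beta_{\min}$, and the minimum-to-average ratio $\MAR=k\beta_{\min}^2/\|\beta\|_2^2\le1$. Suppose that $p\ge128$, $\mu\le0.1/\sqrt{2\log p}$, and $\nu\le\mu/\sqrt n$, and that the nonzero values are fixed before being placed at random locations. Their main theorem \cite[Theorems 1 and 2]{BCJ} says that one-step thresholding (OST) of $X^\tH y$ finds $\cS$ with probability at least $1-6/p$ if, for a tuning parameter $\vartheta\in(0,1)$,
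\begin{equation}\label{eq:old}
k\le\frac{n}{2\log p},\qquad k<\frac{\vartheta^2\,\MAR}{800\,\mu^2\log p},\qquad \beta_{\min}>\frac{4\sigma\sqrt{\log p}}{1-\vartheta}.
\end{equation}
The factor $\MAR$ makes this near-optimal only for signals of small dynamic range or at low signal-to-noise ratio.

\subsection{Main Contributions}
\textbf{Model Selection:} We remove both $\MAR$ and $\nu$, and we put no other hypothesis in their place. Theorem~\ref{thm:exact} gives exact model selection in polynomial time for $k\le c\min\{\mu^{-2}/\log p,\,p\}$. A single event of high probability covers all signals on $\cS$, so the values may be chosen by an adversary who sees the support and the noise. The condition on $\beta_{\min}$ is asymptotically the one for an orthonormal design. Theorem~\ref{thm:partial} treats signals with weak entries, and Theorem~\ref{thm:converse} gives matching lower bounds.

\textbf{Sparse-Signal Recovery:} Theorem~\ref{thm:bp} shows that, without noise, basis pursuit recovers every signal on a random support. Its constants are explicit, and its hypotheses follow from those of \cite[Theorem 6]{BCJ}.

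\subsection{Relationship to Previous Work}
Tropp \cite{Tropp} analyzed basis pursuit on random supports, and Cand\`es and Plan \cite{CP} analyzed model selection by the lasso. These results and their refinements \cite{BMW,RS} assume random signs or phases, and \cite{Tropp,CP} also bound $\|X\|_2$. The result of \cite{CP} allows a larger $k$ than Theorem~\ref{thm:exact} when $\mu^2\gg\|X\|_2^2/p$, but does not cover, for instance, nonnegative signals.

The closest work on non-random values is that of Chi and Calderbank \cite{CC}. They state a guarantee for orthogonal matching pursuit with no $\MAR$ factor. It keeps $\nu\le\mu/\sqrt n$, adds the conditions $\mu\lesssim1/\log p$ and $k\lesssim p/(\|X\|_2^2\log p)$, and fixes the values in advance. (Its proof applies an inequality of \cite{BCJ} for fixed vectors to vectors that depend on the support. We do not use it.) The sharp threshold for $\beta_{\min}$ was known for orthonormal designs \cite{BNST}, Gaussian designs \cite{NT}, and designs with a restricted isometry property \cite{Ndaoud}. The last property can fail completely for the designs considered here.

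For noiseless recovery of all signals on a random support, Chr\'etien and Ho \cite{CH} assume $\mu\lesssim k^{-5/2}$. Chen et al.\ \cite{Chen} recently reached linear sparsity when $X$ consists of a fixed fraction of randomly chosen rows of a bounded unitary matrix. Their Gaussian comparison step is a relative of the contraction step in our Theorem~\ref{thm:bp}, which treats arbitrary deterministic designs. Passing from random signs to one fixed sign pattern is an older idea \cite{CLMW}.

Several of our tools are borrowed. Lemma~\ref{lem:sample} uses the entropic descent method of Burstein, Iosevich, and Krause \cite{BIK}, including their use of the $\ell_2$-norm to lower the initial entropy. Their restricted isometry bound has two logarithms. We need only one, because we allow a sampling error much larger than the mean and then absorb it by duality in Lemma~\ref{lem:uoc}. The algorithm uses spectral trimming \cite{CBM}, the elastic net \cite{ZH}, the minimax concave penalty \cite{Zhang}, and a semidefinite program of the kind used in minimum-trace factor analysis \cite{Shapiro}. Decreasing the threshold while tracking the distance to the oracle estimator follows \cite{Ndaoud}.

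\subsection{Notation}
Logarithms are natural unless a base is shown, and $[p]=\{1,\dots,p\}$. Inner products are conjugate linear in the first argument. For a set $T$, the vector $v_T$ agrees with $v$ on $T$ and vanishes elsewhere, $Z_T$ is a column submatrix, and $Q_{TT}$ is a principal submatrix. We write
\[
G=X^\tH X,\qquad H=G-I,\qquad \delta=k/p,\qquad k_*=\min\Big\{p,\ \frac1{\mu^2\log p}\Big\}.
\]

\subsection{Organization}
Section~\ref{sec:ms} presents the algorithm and its guarantees. Section~\ref{sec:bp} treats basis pursuit, and Section~\ref{sec:gabor} treats Gabor frames. The proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:conc} records what remains open. The appendix states the probabilistic results that we cite.

\section{Model Selection Using Multi-Step Thresholding}\label{sec:ms}
\subsection{Assumptions}
The matrix $X$ is deterministic with unit-norm columns. The model $\cS$ is a uniformly random $k$-subset of $[p]$, with $k\ge1$. The noise $\eta\sim\mathcal{CN}(0,\sigma^2I)$, with $\sigma>0$, is independent of $\cS$. Nothing is assumed about how the entries of $\beta$ on $\cS$ arise.

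\subsection{Main Results}
Algorithm~\ref{alg:mst}, which we call multi-step thresholding (MST), first clips the singular values of $X$ at $\sqrt L$. To do so it multiplies the data by the matrix $W$ obtained from $XX^\tH$ by replacing each eigenvalue $s$ with $1$ if $s\le L$ and with $\sqrt{L/s}$ otherwise.

Each round then thresholds a signal proxy and refits on the selected set $T$. The false columns in $T$ may be linearly dependent, so the refit includes ridge weights that restore good conditioning. It also uses the penalty
\[
\psi_t(x)=\int_0^x\big((1+\alpha)t-(1-2\alpha)s\big)_+\,ds .
\]

\begin{algorithm}[t]
\caption{Multi-Step Thresholding (MST) for Model Selection}\label{alg:mst}
\textbf{Input:} $X$, $y$, a threshold $\lambda>0$, a margin $\alpha\in(0,1/8]$, and a clipping level $L$\\
\textbf{Output:} An estimate $\hS$ of the model
\begin{algorithmic}[1]
\STATE $Z\leftarrow WX$,\quad $\tilde y\leftarrow Wy$,\quad $b\leftarrow0$,\quad $t\leftarrow\max\{\lambda,\|y\|_2\}$,\quad $J\leftarrow\lceil\log_2(t/\lambda)\rceil+\lceil\log_2p\rceil$
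\FOR{$J$ rounds}
\STATE $v\leftarrow\argmin_{v}\ \frac12\|\tilde y-Z(b+v)\|_2^2+(1+\alpha)t\|v\|_1+\frac12\|v\|_2^2$
\STATE $f\leftarrow b+v+Z^\tH(\tilde y-Z(b+v))$,\quad $T\leftarrow\{i:|f_i|>(1+2\alpha)t\}$
\STATE $d\leftarrow$ a minimizer of $\sum_{i\in T}d_i|f_i|^2$ over $d\in[0,1]^T$ with $Z_T^\tH Z_T+\diag(d)\succeq(1-\alpha)I$
\STATE $b\leftarrow\argmin_{u=u_T}\ \frac12\|\tilde y-Zu\|_2^2+\sum_{i\in T}\big(\frac12d_i|u_i|^2+\psi_t(|u_i|)\big)$
\STATE $t\leftarrow\max\{t/2,\lambda\}$
\ENDFOR
\STATE $\hS\leftarrow\{i:|b_i|>\lambda/2\}$
\end{algorithmic}
\end{algorithm}

Line 5 is a semidefinite program, for which $d=\mathbf 1$ is feasible. Its constraint makes the problem in line 6 strongly convex, because $\psi_t(|z|)+\frac{1-2\alpha}2|z|^2$ is convex on $\C$. MST therefore solves $O(\log p+\log(1+\|y\|_2/\lambda))$ convex programs of polynomial size. As is customary for the lasso, we analyze their exact solutions.

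\begin{theorem}[Exact Model Selection Using MST]\label{thm:exact}
For every $\alpha\in(0,1/8]$ there is a constant $\kappa=\kappa(\alpha)>0$ with the following property. Suppose that
\begin{equation}\label{eq:k}
k\le\kappa^2\min\Big\{p,\ \frac1{\mu^2\log p}\Big\}.
\end{equation}
Let $\gamma\in(0,1)$, and run MST with $L=p/(\kappa k_*)$ and $\lambda=\sigma\sqrt{\log(p/\gamma)}$. There is an event of probability at least $1-p^{-2}-2\gamma$, depending only on $\cS$ and $\eta$, on which $\hS=\cS$ for every $\beta$ with support $\cS$ and
\begin{equation}\label{eq:bmin}
\beta_{\min}\ge\beta_*:=(1+4\alpha)\,\sigma\Big(\sqrt{\log(p/\gamma)}+\sqrt{\log(k/\gamma)}\Big).
\end{equation}
\end{theorem}

Neither $k$ nor the signal-to-noise ratio is an input to the algorithm. If some entries fall below $\beta_*$, the number of mistakes is at most proportional to the number of such entries.

\begin{theorem}[Partial Model Selection Using MST]\label{thm:partial}
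On the event of Theorem~\ref{thm:exact}, every $\beta$ supported within $\cS$ satisfies
\[
|\hS\,\triangle\,\cS|\le C(\alpha)\,\big|\{i\in\cS:|\beta_i|<\beta_*\}\big|.
\]
\end{theorem}

The next result shows that \eqref{eq:k} and \eqref{eq:bmin} cannot be substantially relaxed, even with unlimited computation.

\begin{theorem}[Converse]\label{thm:converse}
Fix $\vartheta\in(0,1)$ and let $\beta=a\mathbf 1_{\cS}$ with $a>0$. Let $\hS$ be any estimator, which may know $a$ and $k$.
\begin{enumerate}
\item[(i)] If $p\to\infty$, $\mu\to0$, $k\le p/2$, and $a\le(1-\vartheta)\sigma(\sqrt{\log p}+\sqrt{\log k})$, then $\Pr(\hS=\cS)\to0$.
\item[(ii)] If $k\le p^{1-\vartheta}$, $a\le a_0\sigma\sqrt{\log p}$, and $\Pr(\hS=\cS)\ge1/2$, then $k\le C(a_0,\vartheta)\,n/\log p$.
\end{enumerate}
\end{theorem}

\subsection{Discussion}
\subsubsection{MST versus OST}
Take $\gamma=1/p$ and $\alpha=1/25$. The failure probability is then at most $3/p$ and $\beta_*<4\sigma\sqrt{\log p}$, both better than in \eqref{eq:old}. For large $p$, the first condition in \eqref{eq:old} gives $k\le\kappa^2p$, since $n\le p$ in \cite{BCJ}. The second condition is replaced by $k\le\kappa^2/(\mu^2\log p)$. We have not optimized $\kappa$, and we do not claim to improve the numerical constant $1/800$.

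A change of algorithm is unavoidable. Suppose that $\cS=\{i,j\}$ and $\ip{\mathrm{x}_j}{\mathrm{x}_i}\ne0$, and set $\beta_j=-\ip{\mathrm{x}_j}{\mathrm{x}_i}\beta_i$. Then $(X^\tH y)_j$ is pure noise, however large $\beta_{\min}$ is.

\subsubsection{Optimality of MST}
Let $p\to\infty$ with $k/k_*\to0$, and let $\alpha$ and $\gamma$ tend to zero slowly. Theorem~\ref{thm:exact} and Theorem~\ref{thm:converse}(i) show that exact model selection has a sharp threshold at
\[
\beta_{\min}=\sigma\big(\sqrt{\log p}+\sqrt{\log k}\big)
\]
for \emph{every} such sequence of designs, and that MST attains it. When $\mu\asymp n^{-1/2}$ and $k\le p^{1-\vartheta}$, Theorem~\ref{thm:converse}(ii) shows that the order $\mu^{-2}/\log p$ in \eqref{eq:k} is also optimal at this signal level.

\section{Recovery of Sparse Signals Using Basis Pursuit}\label{sec:bp}
\subsection{Main Result}
Without noise, a simpler algorithm works under a weaker kind of incoherence. Define the mean-square coherence by
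\[
\bar\mu^2=\max_j\frac1p\sum_{i\ne j}|\ip{\mathrm{x}_i}{\mathrm{x}_j}|^2\le\min\big\{\mu^2,\ \|X\|_2^2/p\big\}.
\]

\begin{theorem}[Recovery of All Signals on a Random Support]\label{thm:bp}
Suppose that
\[
\mu\le\frac1{60\log p}\qquad\text{and}\qquad k\le\min\Big\{\frac1{900\,\bar\mu^2\log p},\ \frac p{10}\Big\}.
\]
With probability at least $1-4/p$ over $\cS$,
\begin{equation}\label{eq:nsp}
\|h_\cS\|_1\le0.42\,\|h\|_1+2k\|Gh\|_\infty\qquad\text{for all }h\in\C^p.
\end{equation}
On this event, let $\beta$ be supported within $\cS$ and let $\|X^\tH\eta\|_\infty\le\lambda$. Then every minimizer $\widehat\beta$ of $\|b\|_1$ subject to $\|X^\tH(y-Xb)\|_\infty\le\lambda$ obeys $\|\widehat\beta-\beta\|_1\le50k\lambda$. In particular ($\lambda=0$), basis pursuit recovers every such $\beta$ from $y=X\beta$.
\end{theorem}

The conditions of \cite[Theorem 6]{BCJ} include $\mu\le1/(60\mathrm e\log p)$ and $k\le p/((37\mathrm e)^2\|X\|_2^2\log p)$. These two already imply the hypotheses above, so the remaining conditions there, on $\nu$ and $\MAR$, are not needed for basis pursuit.

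\section{Consequences for Gabor Frames}\label{sec:gabor}
The Gabor frame of a unit vector in $\C^n$ consists of its $p=n^2$ cyclic time and frequency shifts. It is tight, with $\|X\|_2^2=n$, so $\bar\mu^2\le1/n$. For prime $n\ge5$, the Alltop vector $(n^{-1/2}\mathrm e^{2\pi\mathrm iq^3/n})_{q=0}^{n-1}$ gives $\mu=n^{-1/2}$ (see \cite[Section IV]{BCJ}). In that case $L\ge n$, and MST needs no clipping. Substituting these values gives the following.

\begin{corollary}
For an Alltop Gabor frame, the conclusions of Theorems~\ref{thm:exact} and \ref{thm:partial} hold for $k\le\kappa^2n/(2\log n)$. For any Gabor frame with $\mu\le1/(120\log n)$ and any $k\le n/(1800\log n)$, basis pursuit recovers all signals on $\cS$ with probability at least $1-4/n^2$.
\end{corollary}

Earlier basis pursuit guarantees for Alltop frames at this sparsity assume independent uniform phases \cite{PRT}.

\section{Proofs of Main Results}\label{sec:proofs}
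The proof of Theorem~\ref{thm:exact} has two parts. Lemmas~\ref{lem:sample}--\ref{lem:uoc} show that a random model satisfies the condition defined below. Lemma~\ref{lem:round} is deterministic and shows that, under this condition, each round of MST reduces the error. Put $Q=Z^\tH Z$, so that $Q$ is $G$ with its eigenvalues clipped at $L$, and define the norm
\[
\|h\|_\star=\|Zh\|_2+\|h\|_2+\|h\|_1/\sqrt k .
\]

\begin{definition}[Uniform Orthogonality Condition]
The pair $(Z,\cS)$ satisfies the $\epsilon$-UOC if
\begin{equation}\label{eq:uoc}
\big\|(Qh-h)_\cS\big\|_2\le\epsilon\|h\|_\star\qquad\text{for all }h\in\C^p.
\end{equation}
\end{definition}

Unlike the statistical orthogonality condition of \cite{BCJ}, this holds for all vectors at once. Apply it to vectors supported on $\cS$. Then $x=\|Q_{\cS\cS}-I\|_2$ satisfies $x\le\epsilon(\sqrt{1+x}+2)$, so for $\epsilon\le1/2$ we have
\begin{equation}\label{eq:cond}
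\|Q_{\cS\cS}-I\|_2\le4\epsilon .
\end{equation}

\subsection{Random Models Satisfy the UOC}
In this subsection $C$ denotes absolute constants, $\kappa$ is sufficiently small, and \eqref{eq:k} holds. In particular $p\ge\kappa^{-2}$ is large. Set $K=\lceil\kappa k_*\rceil\le2\kappa k_*$. Then
\begin{equation}\label{eq:par}
k\le\kappa K,\quad \delta\le\kappa^2,\quad K\mu^2\log p\le2\kappa,\quad L\ge\max\{p/K,\,1/\kappa\},\quad \delta L\le\kappa .
\end{equation}
Let $N(h)=\max\{\|h\|_2,\|h\|_1/\sqrt K\}$, and let $N_*$ be its dual norm. We have $N_*\le\|\cdot\|_2\le N$. Since $N(h)=\|h\|_2$ for $K$-sparse $h$, we also have $\|a_U\|_2\le N_*(a)$ whenever $|U|\le K$.

\begin{lemma}\label{lem:sample}
With probability at least $1-2p^{-3}$,
\[
\|(Hh)_\cS\|_2\le C\sqrt\kappa\,\big(N_*(Hh)+N(h)\big)\qquad\text{for all }h\in\C^p.
\]
\end{lemma}
\begin{proof}
We may assume $\mu>0$. By homogeneity it suffices to treat $N(h)=1$. Write $a=Hh$ and $R=\sqrt{2K}\,\mu$.

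\emph{Step 1: Representation.} Let $\Omega=[p]\times\{\pm1,\pm\mathrm i\}$. For a probability vector $\rho$ on $\Omega$, define
\[
a(\rho)_i=\sqrt{2K}\sum_{(j,\omega)\in\Omega}\rho(j,\omega)\,\omega H_{ij}.
\]
Then $\|a(\rho)\|_\infty\le R$, and $a(\rho_0)=0$ for the uniform distribution $\rho_0$.

Place the positive and negative parts of the real and imaginary parts of $h_j/\sqrt{2K}$ on the four points $(j,\omega)$. The total mass is at most one. Spreading the missing mass uniformly gives a probability vector $\pi$ with $a(\pi)=a$ and $\|\pi\|_2^2\le\frac1{2K}+\frac1{4p}$. By Jensen's inequality, the relative entropy satisfies
\begin{equation}\label{eq:kl}
D(\pi\|\rho_0)\le\log(4p\|\pi\|_2^2)\le\log(1+2/\delta)\le2\log(1/\delta).
\end{equation}

\emph{Step 2: Descent.} Let $\tau_l=2^{-l}R$ and $\ell=\lceil\log_2p\rceil$. Start at $\rho_0$ and pass through the levels $l=1,\dots,\ell$. At level $l$, as long as some $i$ has $|a_i-a(\rho)_i|>\tau_l$, choose $\omega'\in\{\pm1,\pm\mathrm i\}$ with $\re[\omega'(a_i-a(\rho)_i)]\ge\tau_l/\sqrt2$. Then update
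\[
\rho\leftarrow\frac{\rho\,\mathrm e^{\theta\varphi}}{\E_\rho\mathrm e^{\theta\varphi}},\qquad\text{where}\quad\varphi(j,\omega)=\sqrt{2K}\re(\omega'\omega H_{ij}),\quad\theta=\frac{\tau_l}{\sqrt2R^2}.
\]
Since $|\varphi|\le R$, Hoeffding's lemma shows that $D(\pi\|\rho)$ changes by
\[
-\theta\,\E_\pi\varphi+\log\E_\rho\mathrm e^{\theta\varphi}\le-\frac{\theta\tau_l}{\sqrt2}+\frac{\theta^2R^2}2=-\frac{\tau_l^2}{4R^2}.
\]
Each level therefore terminates. Let $\rho_l$ be the distribution at the end of level $l$, and let $m_l$ be the total number of updates made by then, with $m_0=0$. By \eqref{eq:kl},
\begin{equation}\label{eq:budget}
\sum_l\tau_l^2m_l\le\frac43\sum_l\tau_l^2(m_l-m_{l-1})\le11R^2\log(1/\delta).
\end{equation}
The set $U_l=\{i:|a(\rho_l)_i|>2\tau_l\}$ satisfies
\begin{equation}\label{eq:sand}
\{i:|a_i|>3\tau_l\}\subset U_l\subset\{i:|a_i|>\tau_l\},
\end{equation}
and it is empty if $m_l=0$.

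\emph{Step 3: Counting.} The set $U_l$ is determined by $l$ and the list of triples (level, $i$, $\omega'$) used so far. Hence all sets arising from $m\ge1$ updates, over all $h$, belong to one deterministic family of at most $\ell(4p\ell)^m\le p^{3m}$ sets. For a set $U$ in this family, let $s$ be the ceiling of $\mathrm e\sqrt\delta\,|U|+12m\log p/\log(1/\delta)$. Then
\[
\Pr(|\cS\cap U|\ge s)\le\binom{|U|}s\delta^s\le\Big(\frac{\mathrm e\delta|U|}s\Big)^s\le\delta^{s/2}\le p^{-6m}.
\]
With probability at least $1-2p^{-3}$, none of these events occurs for any $m$. Assume this from now on.

Write $n_l=|\{i:|a_i|>\tau_l\}|$ and $s_l=|\{i\in\cS:|a_i|>3\tau_l\}|$. From \eqref{eq:sand}, \eqref{eq:par}, and the trivial bound $s_l\le k$, we get
\begin{equation}\label{eq:count}
s_l\le3\kappa\min\{K,n_l\}+\frac{12\,m_l\log p}{\log(1/\delta)} .
\end{equation}

\emph{Step 4: Summation.} The number $\min\{K,n_l\}$ counts those of the $K$ largest entries of $a$ that exceed $\tau_l$ in modulus. Thus $\sum_l\tau_l^2\min\{K,n_l\}\le\frac43N_*(a)^2$. When \eqref{eq:budget} is combined with \eqref{eq:count}, the factors $\log(1/\delta)$ cancel, and
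\[
\|a_\cS\|_2^2\le9k\tau_\ell^2+36\sum_{l=1}^\ell\tau_l^2s_l\le C\big(\kappa N_*(a)^2+R^2\log p\big).
\]
Finally, $R^2\log p\le4\kappa$ by \eqref{eq:par}.
\end{proof}

\begin{lemma}\label{lem:upper}
With probability at least $1-432p^{-4}$, we have $\|Q_{\cS\cS}\|_2\le1+40\kappa$.
\end{lemma}
\begin{proof}
If $\mu\log p>\kappa$, then $k\mu\le\kappa$ by \eqref{eq:k}, and $\|Q_{\cS\cS}\|_2\le\|G_{\cS\cS}\|_2\le1+k\mu$. So assume $\mu\log p\le\kappa$, and let $F$ be the off-diagonal part of $Q$.

The inequality $(x-c)_+\le x^2/(4c)$, with $c=L-1$, gives $0\preceq G-Q\preceq H^2/L$. The diagonal entries of $G-Q$, and hence all its entries, are therefore at most $p\mu^2/L\le\kappa/\log p$ in modulus. So the entries of $F$ are at most $2\kappa/\log p$ in modulus. Next, $(Q-I)^2\preceq H^2$, so the rows and columns of $F$ have norm at most $\sqrt p\,\mu$. Also $\|F\|_2\le L$.

Apply Proposition~\ref{prop:rs} to the real and imaginary parts of $F$ with $x=20\kappa$. This is allowed because $\delta L\le\kappa$. Since $\delta p\mu^2\le\kappa^2/\log p$, each of the two failure probabilities is at most $216p^{-4}$. The diagonal entries of $Q$ are at most one, which gives the claim.
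\end{proof}

\begin{lemma}\label{lem:uoc}
With probability at least $1-p^{-2}$, the pair $(Z,\cS)$ satisfies the $C\kappa^{1/4}$-UOC.
\end{lemma}
\begin{proof}
Assume the events of Lemmas~\ref{lem:sample} and \ref{lem:upper}, and let $\epsilon_1=C\sqrt\kappa$ be the coefficient in Lemma~\ref{lem:sample}. Fix a unit vector $u$ supported on $\cS$, so that $N(u)=1$.

The compact convex set $\{Hq+\xi:N(q)\le\epsilon_1,\ N_*(\xi)\le\epsilon_1\}$ has support function $h\mapsto\epsilon_1(N_*(Hh)+N(h))$. By Lemma~\ref{lem:sample}, this function dominates $\re\ip u{Hh}=\re\ip{Hu}h$. The set therefore contains $Hu$, say $Hu=Hq+\xi$. With $g=u-q$ and $\zeta=\xi-q$, we obtain
\[
Gg=u+\zeta,\qquad N(g)\le1+\epsilon_1,\qquad N_*(\zeta)\le2\epsilon_1 .
\]
These relations bound $Xg$ without any information about $\|X\|_2$:
\[
\|Xg\|_2^2=\ip g{u+\zeta}\le N(g)\,N_*(u+\zeta)\le(1+\epsilon_1)(1+2\epsilon_1).
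\]

Put $w=W^{-1}Xg$, so that $Z^\tH w=u+\zeta$. Splitting $[p]$ into blocks of size at most $K$ gives $\|\zeta\|_2^2\le\lceil p/K\rceil N_*(\zeta)^2\le8L\epsilon_1^2$. Since $W^{-2}\preceq I+XX^\tH/L$ and $L\ge1/\kappa$,
\[
\|w\|_2^2\le\|Xg\|_2^2+\|u+\zeta\|_2^2/L\le1+C\sqrt\kappa .
\]
Moreover, $\|Zu\|_2^2\le1+40\kappa$ and $\re\ip w{Zu}=\re\ip{u+\zeta}u\ge1-2\epsilon_1$. Hence $\|Zu-w\|_2^2\le C\sqrt\kappa$. For every $h$, it follows that
\[
|\ip u{Qh-h}|=|\ip{Zu-w}{Zh}+\ip\zeta h|\le C\kappa^{1/4}\|Zh\|_2+2\epsilon_1N(h)\le C\kappa^{1/4}\|h\|_\star .
\]
Taking the supremum over $u$ proves \eqref{eq:uoc}.
\end{proof}

\subsection{Analysis of One Round}
From here on, $C$ denotes constants that depend only on $\alpha$. Assume the $\epsilon$-UOC, with $\epsilon$ small in terms of $\alpha$. Let $\bo$ be the least-squares fit of $\tilde y$ by the columns $Z_\cS$, extended by zero, and let $r=\tilde y-Z\bo$. Thus $(Z^\tH r)_\cS=0$.

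Call $i\in\cS$ \emph{weak at level $t$} if $|\bo_i|<(1+4\alpha)t$, and let $k_t$ be the number of such indices. Set $C_0=360/\alpha^2$ and $M=4C_0$.

\begin{lemma}\label{lem:round}
Suppose that $\|Z^\tH r\|_\infty\le t$ and that $E:=\|b-\bo\|_\star\le Mt\sqrt k$. Then the vector $b^+$ produced from $b$ by lines 3--6 of MST satisfies
\[
\|b^+-\bo\|_\star\le E/4+C_0\,t\sqrt{k_t}.
\]
\end{lemma}
\begin{proof}
Write $h=b-\bo$, $A=\cS\setminus T$, and $B=T\setminus\cS$.

\emph{Step 1: The proxy is accurate on $\cS$.} In line 3, compare $v$ with $0$ and use $|\ip r{Zv}|\le t\|v\|_1$. This gives
\[
\|Z(h+v)\|_2^2+2\alpha t\|v\|_1+\|v\|_2^2\le\|Zh\|_2^2\le E^2 .
\]
Consequently $\|h+v\|_\star\le3E+E^2/(2\alpha t\sqrt k)\le CE$. On $\cS$ we have $f-\bo=(I-Q)(h+v)$, so the UOC yields
\begin{equation}\label{eq:proxy}
\|f_\cS-\bo\|_2\le C\epsilon E .
\end{equation}
If $i\in A$ is not weak, then $|f_i-\bo_i|\ge\alpha|\bo_i|$. Therefore
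\begin{equation}\label{eq:A}
\|\bo_A\|_2\le C\epsilon E+2t\sqrt{k_t}.
\end{equation}

The optimality condition for line 3 gives $|f_j|\le|b_j|+2|v_j|+(1+\alpha)t$ for all $j$. For $j\in B$ we have $b_j=h_j$. It follows that $|h_j|+2|v_j|>\alpha t$, and then that $|f_j|\le\frac2\alpha(|h_j|+2|v_j|)$. Hence
\begin{equation}\label{eq:B}
|B|\le\frac{9E^2}{\alpha^2t^2}\le Ck,\qquad\|f_B\|_2\le\frac{6E}\alpha .
\end{equation}

\emph{Step 2: The ridge weights almost avoid $\cS$.} Let $u$ be supported on $T$. By \eqref{eq:B}, we have $\|u_B\|_1\le C\sqrt k\,\|u_B\|_2$. The UOC applied to $u_B$ gives
\[
|\ip{Zu_\cS}{Zu_B}|\le\epsilon\|u_\cS\|_2\big(\|Zu_B\|_2+C\|u_B\|_2\big).
\]
Together with \eqref{eq:cond}, this implies
\begin{equation}\label{eq:split}
\|Zu\|_2^2\ge(1-\epsilon)\|Zu_B\|_2^2+\|u_\cS\|_2^2-C_1\epsilon\|u\|_2^2
\end{equation}
for a constant $C_1=C_1(\alpha)\ge1$.

Let $\theta=C_1\epsilon/\alpha$, which lies in $[\epsilon,1]$. Define $d'=0$ on $T\cap\cS$ and $d'=(1-\theta)d+\theta$ on $B$. Using \eqref{eq:split} and the feasibility of $d$ for the vector $u_B$, we find
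\begin{align*}
\|Zu\|_2^2+\sum_{i\in T}d'_i|u_i|^2
&\ge\big((1-\theta)(1-\alpha)+\theta\big)\|u_B\|_2^2+\|u_\cS\|_2^2-C_1\epsilon\|u\|_2^2\\
&\ge(1-\alpha+\theta\alpha-C_1\epsilon)\|u\|_2^2=(1-\alpha)\|u\|_2^2 .
\end{align*}
So $d'$ is feasible in line 5. Since $d$ is optimal,
\[
\sum_{i\in T\cap\cS}d_i|f_i|^2\le\sum_{j\in B}(d'_j-d_j)|f_j|^2\le\theta\|f_B\|_2^2\le C\epsilon E^2 .
\]
Write $D=\diag(d)$. Because $0\le d_i\le1$, this bound and \eqref{eq:proxy} give
\begin{equation}\label{eq:D}
\|D\bo_T\|_2\le C\sqrt\epsilon\,E .
\end{equation}

\emph{Step 3: The refit is close to $\bo$.} Let $e=b^+-\bo_T$. For $i\in T\cap\cS$ with $\bo_i\ne0$, put $g_i=\psi_t'(|\bo_i|)\,\bo_i/|\bo_i|$, and put $g_i=0$ otherwise. Since $\alpha\le1/8$, we have $(1+\alpha)/(1-2\alpha)\le1+4\alpha$. Thus $g$ vanishes off the weak indices, and $\|g\|_2\le2t\sqrt{k_t}$. Convexity of $\psi_t(|z|)+\frac{1-2\alpha}2|z|^2$ gives
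\begin{align*}
\psi_t(|\bo_i+e_i|)&\ge\psi_t(|\bo_i|)+\re(\bar g_ie_i)-\tfrac{1-2\alpha}2|e_i|^2&&(i\in T\cap\cS),\\
\psi_t(|e_j|)&\ge(1+\alpha)t|e_j|-\tfrac{1-2\alpha}2|e_j|^2&&(j\in B).
\end{align*}

Now compare $b^+$ with $\bo_T$ in line 6. We have $\tilde y-Z\bo_T=r+Z\bo_A$ and $|\ip r{Ze}|\le t\|e_B\|_1$. With $\Lambda=Q_{TT}+D-(1-2\alpha)I$, the comparison yields
\begin{equation}\label{eq:refit}
\tfrac12e^\tH\Lambda e+\alpha t\|e_B\|_1\le\|Z\bo_A\|_2\|Ze\|_2+\big(\|D\bo_T\|_2+\|g\|_2\big)\|e\|_2\le\Gamma x,
\end{equation}
where
\[
x=\|Ze\|_2+\|e\|_2,\qquad\Gamma=2\|\bo_A\|_2+\|D\bo_T\|_2+\|g\|_2 .
\]
The constraint in line 5 implies $\Lambda\succeq\alpha I$ and $\Lambda\succeq\alpha(Q_{TT}+D)$. Hence $e^\tH\Lambda e\ge\alpha x^2/4$, and \eqref{eq:refit} gives
\[
x\le8\Gamma/\alpha,\qquad\|e_B\|_1\le8\Gamma^2/(\alpha^2t).
\]

By \eqref{eq:A} and \eqref{eq:D}, we have $\Gamma\le C\sqrt\epsilon\,E+6t\sqrt{k_t}$. This is at most $7t\sqrt k$ when $\epsilon$ is small, so $\|e_B\|_1/\sqrt k\le56\Gamma/\alpha^2$. Also $\|e_\cS\|_1/\sqrt k\le x$ and $\|\bo_A\|_\star\le4\|\bo_A\|_2\le2\Gamma$. Since $b^+-\bo=e-\bo_A$, we conclude that
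\[
\|b^+-\bo\|_\star\le2x+\frac{56\Gamma}{\alpha^2}+2\Gamma\le\frac{60\Gamma}{\alpha^2}\le C\sqrt\epsilon\,E+C_0t\sqrt{k_t}.
\]
It remains to take $\epsilon$ so small that $C\sqrt\epsilon\le1/4$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:exact} and \ref{thm:partial}}
Choose $\epsilon$ small enough for Lemma~\ref{lem:round} and such that $(1+4\alpha)^2(1-4\epsilon)\ge1$. Then choose $\kappa$ so that Lemma~\ref{lem:uoc} provides the $\epsilon$-UOC and so that $p^{3/2}\ge\kappa^{-3}\ge4M$. Condition on a model $\cS$ for which the UOC holds.

Let $P$ be the orthogonal projection onto the range of $Z_\cS$. For every $\beta$ supported within $\cS$,
\[
r=(I-P)W\eta,\qquad\bo-\beta=Q_{\cS\cS}^{-1}Z_\cS^\tH W\eta\quad\text{on }\cS .
\]
Neither expression depends on $\beta$. Since $\|W\|_2\le1$, the entries of $Z^\tH r$ are circular Gaussians of variance at most $\sigma^2$. By \eqref{eq:cond}, the entries of $\bo-\beta$ have variance at most $\sigma^2/(1-4\epsilon)$. A circular Gaussian of variance $s^2$ exceeds $x$ in modulus with probability $\mathrm e^{-x^2/s^2}$. So, with probability at least $1-2\gamma$,
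\[
\|Z^\tH r\|_\infty\le\lambda,\qquad\|\bo-\beta\|_\infty\le(1+4\alpha)\sigma\sqrt{\log(k/\gamma)} .
\]
On this event, every index that is weak at level $\lambda$ has $|\beta_i|<\beta_*$.

Let $t_j$ be the threshold and $E_j=\|b-\bo\|_\star$ the error after $j$ rounds. We have $\|Z\bo\|_2\le\|y\|_2$, so \eqref{eq:cond} gives $E_0\le5\|y\|_2\le Mt_0\sqrt k$. If $E_j\le Mt_j\sqrt k$, then Lemma~\ref{lem:round} gives
\[
E_{j+1}\le(M/4+C_0)\,t_j\sqrt k\le Mt_{j+1}\sqrt k .
\]
Thus the lemma applies in every round. The last $\lceil\log_2p\rceil$ rounds use $t=\lambda$, and therefore
\[
E_J\le p^{-2}M\lambda\sqrt k+\tfrac43C_0\lambda\sqrt{k_\lambda}\le\lambda/4+2C_0\lambda\sqrt{k_\lambda}.
\]

Each index in $\hS\triangle\cS$ is either weak at level $\lambda$ or satisfies $|b_i-\bo_i|\ge\lambda/2$. Hence $|\hS\triangle\cS|\le k_\lambda+4E_J^2/\lambda^2$. The right side is less than one if $k_\lambda=0$, which proves Theorem~\ref{thm:exact}. It is at most $37C_0^2k_\lambda$ otherwise, which proves Theorem~\ref{thm:partial}.\hfill$\square$

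\subsection{Proof of Theorem~\ref{thm:converse}}
Both parts adapt standard arguments; compare \cite{BNST,NT}.

(i) Under the uniform prior, the optimal estimator minimizes $\|y-aX\mathbf 1_{\cS'}\|_2$ over $k$-sets $\cS'$. Let $\xi_j=\re\ip{\mathrm{x}_j}\eta$. Exchanging $i\in\cS$ for $j\notin\cS$ changes the squared residual by
\[
a^2\|\mathrm{x}_i-\mathrm{x}_j\|_2^2-2a(\xi_j-\xi_i)\le2a\big(a(1+\mu)-(\xi_j-\xi_i)\big).
\]
So the optimal estimator fails whenever $V:=\max_{j\notin\cS}\xi_j+\max_{i\in\cS}(-\xi_i)>a(1+\mu)$.

Condition on $\cS$. We have $\E(\xi_i-\xi_j)^2\ge(1-\mu)\sigma^2$ for $i\ne j$. By Proposition~\ref{prop:gauss}, there is an absolute constant $C$ with
\[
\E V\ge\sigma\sqrt{1-\mu}\,\big(\sqrt{\log(p-k)}+\sqrt{\log k}-C\big),\qquad\operatorname{Var}V\le2\sigma^2 .
\]
Thus $(\E V-a(1+\mu))/\sigma\to\infty$, and Chebyshev's inequality finishes the proof.

(ii) The total variance of $X\beta$ is at most $ka^2$. The Gaussian capacity bound and Fano's inequality give
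\[
\frac\vartheta2\,k\log p-\log2\le I(\cS;y)\le n\log\Big(1+\frac{ka^2}{n\sigma^2}\Big).
\]
So $x=k\log p/n$ satisfies $\vartheta x/2\le\log(2+2a_0^2x)$, which bounds $x$ in terms of $a_0$ and $\vartheta$.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:bp}}
Define
\[
V=\sup_{\|h\|_1\le1}\Big(\sum_{i\in\cS}|\re(Hh)_i|-\delta\sum_{i=1}^p|\re(Hh)_i|\Big).
\]
Let $i_1,\dots,i_k$ be independent and uniform on $[p]$, and let $\varepsilon_1,\dots,\varepsilon_k$ be independent random signs. Put $\theta=60\log p$ and $s=\theta/(2\sqrt2)$. Proposition~\ref{prop:contr} gives
\[
\E\,\mathrm e^{sV}\le\E\exp\Big(2s\max_j\Big|\sum_l\varepsilon_lH_{i_lj}\Big|\Big)\le\sum_{j=1}^p\ \sum_{\omega\in\{\pm1,\pm\mathrm i\}}\Big(\E\cosh\big(\theta\re(\omega H_{i_1j})\big)\Big)^k .
\]
We have $\theta\mu\le1$, and $\cosh x\le1+0.55x^2$ on $[-1,1]$. The right side is therefore at most $4p\exp(0.55k\theta^2\bar\mu^2)\le4p^{3.2}$. Since $s/5>4.2\log p$, Markov's inequality gives $\Pr(V>1/5)\le4/p$.

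Assume $V\le1/5$. Apply this bound to $\mathrm e^{\mathrm i\phi}h$ and average over $\phi$. The mean of $|\re(\mathrm e^{\mathrm i\phi}z)|$ is $2|z|/\pi$, so
\[
\|(Hh)_\cS\|_1\le\delta\|Hh\|_1+\frac\pi{10}\|h\|_1\le k\|Gh\|_\infty+\Big(\delta+\frac\pi{10}\Big)\|h\|_1 .
\]
Since $h=Gh-Hh$ and $\delta\le1/10$, this proves \eqref{eq:nsp}.

Finally, $h=\widehat\beta-\beta$ satisfies $\|Gh\|_\infty\le2\lambda$. It also satisfies $\|h\|_1\le2\|h_\cS\|_1$, because $\|\widehat\beta\|_1\le\|\beta\|_1$. Then \eqref{eq:nsp} gives $\|h\|_1\le0.84\|h\|_1+8k\lambda$, that is, $\|h\|_1\le50k\lambda$.\hfill$\square$

\section{Conclusions}\label{sec:conc}
When the model is random and $k$ is small compared with $\min\{\mu^{-2}/\log p,\,p\}$, an incoherent design is as good as an orthonormal one for exact model selection, whatever the values of the signal. Average coherence and the minimum-to-average ratio are needed for one-step thresholding, but not for the problem itself.

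Two limitations remain. First, MST is far more expensive than OST, and our constant $\kappa$ is too small to guide practice. Second, Theorem~\ref{thm:exact} is stated in terms of $\mu$, whereas Theorem~\ref{thm:bp} needs only $\mu\lesssim1/\log p$ and $k\lesssim\bar\mu^{-2}/\log p$. We do not know whether exact model selection in noise, for all values of the signal and at $\beta_{\min}\asymp\sigma\sqrt{\log p}$, is possible in polynomial time throughout that larger range.

\appendices
\section{Concentration Inequalities}
\begin{proposition}[{\cite[Theorem 1]{RS}}, uniform case]\label{prop:rs}
Let $F$ be a real $p\times p$ matrix with zero diagonal. Suppose that its entries are at most $m$ in modulus and that its rows and columns have $\ell_2$-norm at most $\varrho$. If $\cS$ is a uniformly random $k$-subset of $[p]$ and $x\ge2\mathrm e^2\delta\|F\|_2$, then
\[
\Pr(\|F_{\cS\cS}\|_2\ge x)\le216\,p\,\exp\Big(-\min\Big\{\frac{x^2}{4\mathrm e^2\delta\varrho^2},\ \frac x{2m}\Big\}\Big).
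\]
\end{proposition}

\begin{proposition}[Symmetrization and Contraction]\label{prop:contr}
Let $\mathcal A\subset\mathbb R^p$ be bounded and let $s>0$. With $\cS$, $i_l$, and $\varepsilon_l$ as in the proof of Theorem~\ref{thm:bp},
\[
\E\exp\Big(s\sup_{a\in\mathcal A}\big(\|a_\cS\|_1-\delta\|a\|_1\big)\Big)\le\E\exp\Big(2s\sup_{a\in\mathcal A}\sum_{l=1}^k\varepsilon_l|a_{i_l}|\Big)\le\E\exp\Big(2s\sup_{a\in\mathcal A}\sum_{l=1}^k\varepsilon_la_{i_l}\Big).
\]
\end{proposition}
The first inequality is Hoeffding's comparison of sampling without and with replacement \cite[Theorem 4]{Hoeffding}, in its vector form \cite{GN}, followed by symmetrization. The second is the one-sided contraction principle \cite[proof of Theorem 4.12]{LT}.

\begin{proposition}[Gaussian Maxima; see \cite{BLM,LT}]\label{prop:gauss}
If $\xi_1,\dots,\xi_m$ are centered and jointly Gaussian with $\E(\xi_i-\xi_j)^2\ge s^2$ for $i\ne j$, then $\E\max_i\xi_i\ge s(\sqrt{\log m}-C)$ for an absolute constant $C$. A $1$-Lipschitz function of a standard Gaussian vector has variance at most one.
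\end{proposition}
The first statement is the Sudakov--Fernique comparison with independent variables. The second is the Gaussian Poincar\'e inequality.

\begin{thebibliography}{99}
\bibitem{BCJ} W. U. Bajwa, R. Calderbank, and S. Jafarpour, ``Why Gabor frames? Two fundamental measures of coherence and their role in model selection,'' arXiv:1006.0719, 2010.
\bibitem{Tropp} J. A. Tropp, ``On the conditioning of random subdictionaries,'' \emph{Appl. Comput. Harmon. Anal.}, vol. 25, 2008.
\bibitem{CP} E. J. Cand\`es and Y. Plan, ``Near-ideal model selection by $\ell_1$ minimization,'' \emph{Ann. Statist.}, vol. 37, 2009.
\bibitem{BMW} A. Barg, A. Mazumdar, and R. Wang, ``Random subdictionaries and coherence conditions for sparse signal recovery,'' arXiv:1303.1847, 2013.
\bibitem{RS} S. Ruetz and K. Schnass, ``Submatrices with non-uniformly selected random supports and insights into sparse approximation,'' arXiv:2012.02082, 2020.
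\bibitem{CC} Y. Chi and R. Calderbank, ``Coherence-based performance guarantees of orthogonal matching pursuit,'' arXiv:1209.6267, 2012.
\bibitem{BNST} C. Butucea, M. Ndaoud, N. A. Stepanova, and A. B. Tsybakov, ``Variable selection with Hamming loss,'' \emph{Ann. Statist.}, vol. 46, 2018.
\bibitem{NT} M. Ndaoud and A. B. Tsybakov, ``Optimal variable selection and adaptive noisy compressed sensing,'' \emph{IEEE Trans. Inf. Theory}, vol. 66, 2020.
\bibitem{Ndaoud} M. Ndaoud, ``Scaled minimax optimality in high-dimensional linear regression: A non-convex algorithmic regularization approach,'' arXiv:2008.12236, 2020.
\bibitem{CH} S. Chr\'etien and Z. W. O. Ho, ``Small coherence implies the weak null space property,'' arXiv:1606.09193, 2016.
\bibitem{Chen} Z. Chen, Y. Zhang, Y. Ji, Z. Dong, and W. Liu, ``A linear sparsity guarantee on random supports for subsampled unitary matrices,'' arXiv:2612.01557, 2026.
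\bibitem{CLMW} E. J. Cand\`es, X. Li, Y. Ma, and J. Wright, ``Robust principal component analysis?'' \emph{J. ACM}, vol. 58, 2011.
\bibitem{BIK} W. Burstein, A. Iosevich, and B. Krause, ``Fourier ratio and restricted isometry via entropic descent,'' arXiv:2609.22568, 2026.
\bibitem{CBM} D. \'Cevid, P. B\"uhlmann, and N. Meinshausen, ``Spectral deconfounding via perturbed sparse linear models,'' \emph{J. Mach. Learn. Res.}, vol. 21, 2020.
\bibitem{ZH} H. Zou and T. Hastie, ``Regularization and variable selection via the elastic net,'' \emph{J. Roy. Statist. Soc. B}, vol. 67, 2005.
\bibitem{Zhang} C.-H. Zhang, ``Nearly unbiased variable selection under minimax concave penalty,'' \emph{Ann. Statist.}, vol. 38, 2010.
\bibitem{Shapiro} A. Shapiro, ``Rank-reducibility of a symmetric matrix and sampling theory of minimum trace factor analysis,'' \emph{Psychometrika}, vol. 47, 1982.
\bibitem{PRT} G. E. Pfander, H. Rauhut, and J. Tanner, ``Identification of matrices having a sparse representation,'' \emph{IEEE Trans. Signal Process.}, vol. 56, 2008.
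\bibitem{Hoeffding} W. Hoeffding, ``Probability inequalities for sums of bounded random variables,'' \emph{J. Amer. Statist. Assoc.}, vol. 58, 1963.
\bibitem{GN} D. Gross and V. Nesme, ``Note on sampling without replacing from a finite collection of matrices,'' arXiv:1001.2738, 2010.
\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration Inequalities}. Oxford Univ. Press, 2013.
\end{thebibliography}
\end{document}
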